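\documentclass[10pt,a4paper,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\var}{\textnormal{var}}
\newcommand{\ms}{{\mu^*}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}

\begin{document}

\title{Short Proofs of the Redundancy Rates of Prequential Codes when the Model is Wrong}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gr\"unwald and Kot{\l}owski proved two theorems on prequential coding with a misspecified one-parameter exponential family. The first bounds the redundancy of every plug-in code from below by $\frac12\ln n$ times a ratio of variances. The second says that a slightly ``squashed'' maximum likelihood code has redundancy $\frac12\ln n+O(1)$. We give short, self-contained proofs of both. The first follows from Jensen's inequality and one Gaussian integral, without Rissanen's lower bound. The second follows from a Lipschitz estimate and one tail bound, without the asymptotics of the maximum likelihood plug-in code. Both theorems come out slightly stronger than before.
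\end{abstract}

\section{Introduction}

We give new proofs of the two main results of Gr\"unwald and Kot{\l}owski \cite{GK} on prequential codes. Such codes go back to Rissanen \cite{Ris84} and Dawid \cite{Dawid}. They encode a sequence one outcome at a time, using a distribution computed from the outcomes seen so far. When that distribution always belongs to a given model $\M$, one speaks of a \emph{plug-in} code. The usual choice is the member of $\M$ selected by maximum likelihood (ML).

Let $\M$ be a one-parameter exponential family with sufficient statistic $X$. If the source lies in $\M$, the ML plug-in code has redundancy $\frac12\ln n+O(1)$ under mild conditions, as do the other standard universal codes \cite{Gru07}. Gr\"unwald and de Rooij \cite{GdR} found that for an i.i.d.\ source $P$ outside $\M$, the leading term is multiplied by $\var_PX/\var_MX$, where $M\in\M$ has the same mean as $P$. The theorems of \cite{GK} show that no other estimator removes this factor, but that a small step outside the model does.

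Later work extended the squashed code to several parameters, with individual-sequence and almost-sure guarantees \cite{KGdR}, and studied other predictors that leave the model \cite{KG,MG,FP}. Minimax lower bounds for in-model predictors appear in \cite{MDV}. These results concern other codes or other criteria, and we know of no earlier simplification of the proofs in \cite{GK}.

\subsection{The Two Theorems and Their Proofs}

Theorem~\ref{thm:lower} is the lower bound for plug-in codes. In \cite{GK} it is derived, through three lemmas, from Rissanen's theorem \cite{Ris86} that no code beats $\frac12\ln n$ on a set of parameters of positive measure. That theorem carries most of the difficulty, and we do not use it. We prove instead a Kraft-type inequality, (\ref{eq:kraft}) below, which holds at every sample size. It bounds the integral, over the parameter, of a negative exponential of the redundancy. The proof needs no typical sets, coverings at scale $n^{-1/2}$, Bayes mixtures or Taylor expansions.

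Theorem~\ref{thm:upper} gives the redundancy of the squashed code. The proof in \cite{GK} starts from the main theorem of \cite{GdR} and then estimates the difference between the squashed code and the ML code, with error $O(i^{-2})$ at outcome $i$. We treat the squashed code directly and settle for the error $O(i^{-3/2})$, which is still summable. One tail estimate then suffices, and all hypotheses on higher derivatives can be dropped.

Several ideas are borrowed. From \cite{GK} we keep the device of clipping the estimator to an interval and plugging it into the family of the source. Barron and Hengartner \cite{BH} had earlier used redundancy bounds to limit the risk of estimators. Playing a code against a $\sqrt n$-consistent estimator is Rissanen's idea \cite{Ris84,Ris86}; see also \cite{CS}, and \cite{MF} for a general converse. Our use of Jensen's inequality is the easy half of the Donsker--Varadhan formula \cite{DV}. In the second proof, the separation of small from large deviations comes from \cite{GdR,GK}, as do the moment bound and the use of the initial fake outcome to stay away from the boundary. Apart from textbook facts about exponential families, none of the cited results is used in the proofs.

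\section{Notation and Definitions}

Codelengths are in nats. We write $z^n=(z_1,\ldots,z_n)$ for a sequence of outcomes, $x_i=X(z_i)$, and $X_i=X(Z_i)$. The closed segment between $\mu$ and $\nu$ is written $[\mu,\nu]$, whichever of the two is larger.

\begin{definition}[Exponential family]
A \emph{one-parameter exponential family} $\M$ with sufficient statistic $X$ consists of the densities or mass functions $e^{-\eta X(z)}h(z)/\mathrm{Z}(\eta)$, for all $\eta$ at which the normalizer $\mathrm{Z}(\eta)$ is finite. We assume that these $\eta$ form an open interval and that $X$ is not almost surely constant.
\end{definition}

We use the following standard facts \cite{BN}. The mean $t$ of $X$ is a smooth function of $\eta$, with $d\ln\mathrm{Z}/d\eta=-t$ and $dt/d\eta=-\var X<0$. The family can therefore be written as $\{M_t\mid t\in\Theta\}$, where $\Theta$ is an open interval of means. Its Fisher information $I_\M(t)=1/\var_{M_t}X$ is smooth and positive.

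The chain rule now gives $\frac{d}{dt}\ln M_t(z)=(X(z)-t)I_\M(t)$, so
\[
\ln\frac{M_\mu(z)}{M_\nu(z)}=\int_\mu^\nu (t-X(z))\,I_\M(t)\,dt .
\]
The right side is affine in $X(z)$. Hence, for \emph{every} distribution $P$ with $E_PX=\mu\in\Theta$,
\begin{equation}\label{eq:kl}
\begin{split}
E_P\ln\frac{M_\mu(Z)}{M_\nu(Z)}&=D(M_\mu\|M_\nu)\\
&=\int_{[\mu,\nu]}|t-\mu|\,I_\M(t)\,dt .
\end{split}
\end{equation}
In particular, $M_\mu$ is the best code in $\M$ for the source $P$.

\begin{definition}[Plug-in code]
A \emph{prequential code} $U$ is specified by conditional densities $U(z_{i+1}\mid z^i)$, $i\ge0$. It is a \emph{plug-in code} for $\M$ if $U(\cdot\mid z^i)=M_{\bar\mu_i}$ for measurable estimators $\bar\mu_i=\bar\mu_i(z^i)\in\Theta$.
\end{definition}

\begin{definition}[ML estimator]
Fix a fake outcome $x_0\in\Theta$ and a weight $n_0>0$. The (smoothed) \emph{ML estimator} is
\[
\hat\mu_i=\frac{n_0x_0+x_1+\cdots+x_i}{n_0+i}.
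\]
\end{definition}

Whenever we use $\hat\mu_i$, we assume that $X$ takes its values in the closure of $\Theta$, so that $\hat\mu_i\in\Theta$. This is implicit in \cite{GK}.

\begin{definition}[Relative redundancy]
For data i.i.d.\ $\sim P$ with $E_PX=\ms\in\Theta$, the \emph{relative redundancy} of $U$ is
\[
\R_U(n)=\sum_{i=0}^{n-1}E_P\ln\frac{M_\ms(Z_{i+1})}{U(Z_{i+1}\mid Z^i)},
\]
where each term is averaged over $Z_{i+1}$ first.
\end{definition}

This equals the expected codelength of $U$ minus that of the best member of $\M$, whenever that difference is defined. For a plug-in code, (\ref{eq:kl}) gives
\begin{equation}\label{eq:red}
\R_U(n)=\sum_{i=0}^{n-1}E_P\,D(M_\ms\|M_{\bar\mu_i}),
\end{equation}
which takes values in $[0,\infty]$ and is nondecreasing in $n$.

\section{First Result: The Lower Bound for Plug-In Codes}

The variance ratio found in \cite{GdR} for the ML estimator is a lower bound for all estimators, at almost every member of any exponential family of sources.

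\begin{theorem}[{\cite[Theorem 1]{GK}}]\label{thm:lower}
Let $\M=\{M_\mu\}$ and $\Pc=\{P_\mu\}$ be one-parameter exponential families that share the sufficient statistic $X$ and the interval of means $\Theta$. Let $U$ be any plug-in code for $\M$. For Lebesgue almost every $\mu\in\Theta$, data drawn i.i.d.\ from $P_\mu$ give
\[
\liminf_{n\to\infty}\frac{\R_U(n)}{\frac12\ln n}\ \ge\ \rho(\mu):=\frac{\var_{P_\mu}X}{\var_{M_\mu}X}.
\]
\end{theorem}

\begin{IEEEproof}
Write $R_n(\mu)$ for the redundancy under $P_\mu$, and put $v(\mu)=\var_{P_\mu}X$. Fix a compact interval $J\subset\Theta$ and a number $c>0$ such that $\rho\ge c$ on $J$. Equivalently, $I_\M\ge c\,I_\Pc$ on $J$.

Let $\nu_i$ be the point of $J$ nearest to $\bar\mu_i$, and define the probability density $Q(z^n)=\prod_{i=0}^{n-1}P_{\nu_i}(z_{i+1})$. For $\mu\in J$, the segment $[\mu,\nu_i]$ lies in both $J$ and $[\mu,\bar\mu_i]$. The integral in (\ref{eq:kl}) therefore shows that $D(M_\mu\|M_{\bar\mu_i})\ge c\,D(P_\mu\|P_{\nu_i})$. Taking expectations and summing over $i$,
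\[
R_n(\mu)\ \ge\ c\,E_{P_\mu}\ln\frac{P_\mu(Z^n)}{Q(Z^n)} .
\]
The sample mean $\bar X_n$ satisfies $E_{P_\mu}[n(\bar X_n-\mu)^2]=v(\mu)$. So, by Jensen's inequality,
\begin{align*}
e^{-R_n(\mu)/c-v(\mu)/2}
&\le E_{P_\mu}\!\left[\frac{Q(Z^n)}{P_\mu(Z^n)}\,e^{-n(\bar X_n-\mu)^2/2}\right]\\
&=E_Q\!\left[e^{-n(\bar X_n-\mu)^2/2}\right].
\end{align*}
Since $Q$ does not depend on $\mu$, we may integrate over $\mu$ inside the last expectation. The integral is Gaussian, and we obtain
\begin{equation}\label{eq:kraft}
\int_J e^{-R_n(\mu)/c-v(\mu)/2}\,d\mu\ \le\ \sqrt{2\pi/n}.
\end{equation}

Apply (\ref{eq:kraft}) with $n=2^k$. It shows that the nonnegative series
\[
\sum_{k\ge1}k^{-2}\,2^{k/2}\,e^{-R_{2^k}(\mu)/c-v(\mu)/2}
\]
has a finite integral over $J$. For almost every $\mu\in J$ its terms are thus bounded, which means that
\[
R_{2^k}(\mu)\ge c\left(\tfrac12\ln 2^k-2\ln k\right)-O(1).
\]
As $R_n(\mu)$ is nondecreasing in $n$, it follows that $\liminf_n R_n(\mu)/(\frac12\ln n)\ge c$ for almost every $\mu\in J$.

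Finally, discard the exceptional null sets of the countably many pairs $(J,c)$ in which $c$ and the endpoints of $J$ are rational. Since $\rho$ is continuous, each remaining $\mu$ is covered by such pairs with $c$ arbitrarily close to $\rho(\mu)$.
\end{IEEEproof}

\smallskip
\emph{Remark.} Inequality (\ref{eq:kraft}) also yields a rate: for almost every $\mu$,
\begin{equation}\label{eq:rate}
R_n(\mu)\ge\rho(\mu)\left(\tfrac12\ln n-3\ln\ln n\right)-O(1).
\end{equation}
To see this, fix a compact interval in $\Theta$ and, for $n=2^k$, cut it into $k$ equal pieces. Let $c_k(\mu)$ be the minimum of $\rho$ on the piece containing $\mu$. Adding (\ref{eq:kraft}) over the pieces costs a factor $k$, so the series argument works with $k^{-3}$ in place of $k^{-2}$. It gives $R_{2^k}(\mu)\ge c_k(\mu)(\frac12\ln2^k-3\ln k)-O(1)$ almost everywhere. Since $\rho$ is smooth, $c_k(\mu)=\rho(\mu)-O(1/k)$, and (\ref{eq:rate}) follows by monotonicity in $n$.

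\smallskip
As in \cite{GK}, the theorem shows that plug-in codes are suboptimal whenever the model has an overdispersed competitor.

\begin{condition}\label{cond:disp}
Some one-parameter exponential family $\Pc$, with the same $X$ and $\Theta$ as $\M$, has $\var_{P_\mu}X>\var_{M_\mu}X$ for all $\mu\in\Theta$.
\end{condition}

For instance, if $\M$ is the Poisson family, one can take the geometric family for $\Pc$, and then $\rho(\mu)=1+\mu$.

\begin{corollary}
Under Condition~\ref{cond:disp}, every plug-in code for $\M$ has $\liminf_n\R_U(n)/\ln n>\frac12$ under $P_\mu$, for almost every $\mu\in\Theta$.
\end{corollary}

\begin{IEEEproof}
Apply Theorem~\ref{thm:lower} with $\rho>1$.
\end{IEEEproof}

\section{Second Result: The Redundancy of Squashed ML}

In the normal location family, the Bayes predictive distribution is a plug-in distribution whose variance has been inflated by $O(1/i)$. The following code, introduced in \cite{GK}, imitates this inflation in any exponential family. From now on we write $I$ for $I_\M$.

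\begin{definition}[Squashed ML code]
For $i\ge1$, the \emph{squashed ML code} predicts with
\[
U(z\mid z^i)=M_{\hat\mu_i}(z)\,\frac{1+\frac1{2i}I(\hat\mu_i)(X(z)-\hat\mu_i)^2}{1+\frac1{2i}} .
\]
The formula has no meaning at $i=0$, so we encode the first outcome with $M_{x_0}$.
\end{definition}

These are probability densities because $I(t)\var_{M_t}X=1$.

\begin{theorem}[{cf.\ \cite[Theorem 2]{GK}}]\label{thm:upper}
Let the data be i.i.d.\ $\sim P$ with $E_PX=\ms\in\Theta$, and suppose that Condition~\ref{cond:growth} below holds. Then there is a constant $\gamma$ such that the squashed ML code satisfies
\[
\R_U(n)=\tfrac12\ln n+\gamma+O(n^{-1/2}).
\]
In particular, $\R_U(n)=\frac12\ln n+O(1)$.
\end{theorem}

\begin{condition}\label{cond:growth}
One of the following holds for $X$, and one holds with $X$ replaced by $-X$ (which reflects the mean parameter).
\begin{itemize}
\item[(a)] For some even $k\ge4$, we have $E_PX^k<\infty$ and $I(t)\le C(1+|t|)^{k-2}$ for all $t\ge\ms$ in $\Theta$.
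\item[(b)] For some $g$ and some $r\ge0$, we have $X\le g$ and $I(t)\le C(g-t)^{-r}$ for all $t\ge\ms$ in $\Theta$.
\end{itemize}
\end{condition}

The hypothesis of \cite{GK} implies this one. On an unbounded side it asks for $k$ moments and for $I$ to be constant or $O(t^{k/2-3})$. On a bounded side it asks for $I$ to be polynomial in $1/(g-t)$. It also restricts $I''$ and the fourth derivative of the divergence, which we do not need. Note that $E_PX^4<\infty$ in all cases, since either (a) holds on some side or $X$ is bounded.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Put $\sigma^2=\var_PX$ and $I_*=I(\ms)$. Constants may depend on $P$, $\M$, $x_0$ and $n_0$, but not on $i$ or $\nu$.

Let $i\ge1$, condition on $Z^i$, and write $\nu=\hat\mu_i$ and $\delta=\nu-\ms$. By (\ref{eq:kl}), the expected excess codelength of the next outcome is
\[
r_i(\nu)=\ln\left(1+\tfrac1{2i}\right)+D(M_\ms\|M_\nu)-E\ln(1+W),
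\]
where $W=I(\nu)(X-\nu)^2/(2i)$ with $X\sim P$. Note that $EW=I(\nu)(\sigma^2+\delta^2)/(2i)$.

Fix $a>0$ with $[\ms-a,\ms+a]\subset\Theta$, and let $K(\nu)$ be the maximum of $I$ on $[\ms,\nu]$. We claim that
\begin{equation}\label{eq:step}
\begin{split}
r_i(\nu)={}&\frac1{2i}+\frac{I_*}2\Big(\delta^2-\frac{\sigma^2}{i}\Big)\\
&+O\big(i^{-3/2}+|\delta|^3+\delta^2K(\nu)\,\mathbf 1_{|\delta|>a}\big).
\end{split}
\end{equation}
In all cases $\ln(1+\frac1{2i})=\frac1{2i}+O(i^{-2})$, so only the other two terms of $r_i(\nu)$ need attention.

Suppose first that $|\delta|\le a$. In this range $I$ is bounded and Lipschitz, and $0\le W-\ln(1+W)\le W^2$ with $EW^2=O(i^{-2})$. Using (\ref{eq:kl}) for the first line, we get
\begin{align*}
D(M_\ms\|M_\nu)&=\tfrac12I_*\delta^2+O(|\delta|^3),\\
E\ln(1+W)&=\tfrac1{2i}I_*\sigma^2+O(|\delta|/i+i^{-2}).
\end{align*}
Since $|\delta|/i\le|\delta|^3+i^{-3/2}$, this gives (\ref{eq:step}).

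Suppose next that $|\delta|>a$. Each of $D(M_\ms\|M_\nu)$, $E\ln(1+W)$, $\frac12I_*\delta^2$ and $\frac1{2i}I_*\sigma^2$ lies between $0$ and $K(\nu)(\sigma^2+\delta^2)$. That bound is $O(\delta^2K(\nu))$, so (\ref{eq:step}) holds again.

Now average (\ref{eq:step}) over $Z^i$, writing $\delta_i=\hat\mu_i-\ms$. We use three elementary estimates for a sample mean, proved in Lemma~\ref{lem:mean} in the Appendix. By part (i), the second term of (\ref{eq:step}) has mean $O(i^{-2})$; this is where the variance of $P$ cancels. By part (ii), $E|\delta_i|^3\le(E\delta_i^4)^{3/4}=O(i^{-3/2})$. It remains to show that
\begin{equation}\label{eq:tail}
E\big[\delta_i^2K(\hat\mu_i)\,\mathbf 1_{\delta_i>a}\big]=O(i^{-2}),
\end{equation}
since the event $\delta_i<-a$ is handled by passing to $-X$.

In case (a), $\delta_i^2K(\hat\mu_i)=O(\delta_i^k)$ on the event $\delta_i>a$, so (\ref{eq:tail}) follows from part (ii). In case (b), the fake outcome ensures that $g-\hat\mu_i\ge n_0(g-x_0)/(n_0+i)$, where $x_0<g$. Hence $\delta_i^2K(\hat\mu_i)=O(i^r)$ on the event $\delta_i>a$. By part (iii) this event has exponentially small probability, and (\ref{eq:tail}) follows again.

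We conclude that $E\,r_i(\hat\mu_i)=\frac1{2i}+O(i^{-3/2})$ for all $i\ge1$. Summing over $i<n$ and adding the constant $D(M_\ms\|M_{x_0})$ for the first outcome proves the theorem.
\end{IEEEproof}

\section{Future Work}

The Gaussian integral behind (\ref{eq:kraft}) is available in any dimension. With several parameters, however, the two Fisher informations are matrices, and comparing them through a single number $c$ loses information. It would be interesting to find an equally short proof of a sharp lower bound in that setting. We also leave open whether a term of order $\ln\ln n$ is needed in (\ref{eq:rate}).

\appendix[Estimates for the Sample Mean]

\begin{lemma}\label{lem:mean}
Let $X,X_1,X_2,\ldots$ be i.i.d.\ with mean $\ms$ and finite variance $\sigma^2$, and let $\delta_i=\hat\mu_i-\ms$.
\begin{itemize}
\item[(i)] $E\delta_i^2=\sigma^2/i+O(i^{-2})$.
\item[(ii)] If $k$ is even and $EX^k<\infty$, then $E\delta_i^k=O(i^{-k/2})$.
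\item[(iii)] If $X$ is bounded above and $a>0$, then $P(\delta_i>a)=O(q^i)$ for some $q<1$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Put $b=n_0(x_0-\ms)$ and $S_i=\sum_{j=1}^i(X_j-\ms)$, so that $\delta_i=(b+S_i)/(n_0+i)$.

(i) We have $E\delta_i^2=(b^2+i\sigma^2)/(n_0+i)^2$.

(ii) Expand $S_i^k$ into products of $k$ factors. A product in which some index occurs exactly once has mean zero. The other products involve at most $k/2$ distinct indices, so there are $O(i^{k/2})$ of them. By H\"older's inequality each has mean at most $E(X-\ms)^k$. Thus $ES_i^k=O(i^{k/2})$, and $(b+S_i)^k\le2^k(b^k+S_i^k)$ gives the claim.

(iii) The variable $Y=X-\ms-a$ is bounded above. So $\lambda\mapsto Ee^{\lambda Y}$ is finite for $\lambda\ge0$ and has right derivative $-a$ at $0$. Choose $\lambda>0$ with $q=Ee^{\lambda Y}<1$. By Markov's inequality,
\[
P(\delta_i>a)=P(S_i-ia>n_0a-b)\le e^{\lambda(b-n_0a)}q^i .
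\]
\end{IEEEproof}

\end{document}
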